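\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\title{Tower Gaps Between Two and Three Colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubroff, Gir\~ao, Hurley, and Yap showed that the $(2k+1)$-uniform balanced hedgehog has polynomial $2$-colour Ramsey number, while for some $q(k)$ its $q(k)$-colour Ramsey number is at least a tower of height $\Omega(\log\log k)$. We give a short proof of this theorem, in which Ramsey's theorem and the classical colouring of shift graphs replace their stepping-up argument. The proof needs only three colours and gives a tower of height $\Omega(k)$. Both the number of colours and the order of the height are best possible.
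\end{abstract}

\maketitle

\section{Introduction}

For a $k$-uniform hypergraph $G$, the Ramsey number $r_k(G;q)$ is the least $N$ for which every $q$-colouring of the $k$-subsets of $[N]$ yields a monochromatic copy of $G$. We write $r_k(t;q)$ if $G$ is the complete hypergraph on $t$ vertices, and we omit $q$ when it equals $2$. Towers are defined by $T_0(x)=\log_2x$ and $T_{i+1}(x)=2^{T_i(x)}$, so that $T_1(x)=x$.

The classical estimates for $r_3(t)$ are a single exponential from below and a double exponential from above~\cite{EHR,ER}, and Erd\H{o}s conjectured that the latter is the truth. With four colours this was proved by Erd\H{o}s and Hajnal, using their stepping-up construction (see~\cite{GRS}). Conlon, Fox, and R\"odl~\cite{CFR} found that, for other hypergraphs, four colours can be a poor guide to two. The $3$-uniform \emph{hedgehogs} have polynomial Ramsey numbers in two colours and exponential ones in four. This led them to ask how wide such a gap can be.

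\begin{question}[\cite{CFR}]\label{q:gaps}
Given $h\geq3$, is there a family of hypergraphs of some fixed uniformity whose Ramsey numbers are polynomial in their order for two colours, but grow like a tower of height $h$ for some fixed larger number of colours?
\end{question}

Dubroff, Gir\~ao, Hurley, and Yap~\cite{DGHY} showed that there is. For $t>k\geq1$, their \emph{balanced hedgehog} $\hat H_t$ is the $(2k+1)$-uniform hypergraph obtained from a set of $t$ vertices, the \emph{body}, by extending each $(k+1)$-subset of the body to an edge with $k$ new vertices of its own. It has $t+k\binom{t}{k+1}\leq t^{k+1}$ vertices. Their main theorem states that there are $c>0$ and a function $q(k)$ such that, for every $k$ and all large $t$,
\begin{equation}\label{eq:DGHY}
r_{2k+1}(\hat H_t)\leq t^{k+3}
\quad\text{and}\quad
r_{2k+1}(\hat H_t;q(k))\geq T_{\lfloor c\log_2\log_2k\rfloor}(t).
\end{equation}
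Our purpose is to give a simpler proof of this result. The argument also yields more.

\begin{theorem}\label{thm:main}
For every $k\geq1$ and all $t$ sufficiently large in terms of $k$,
\begin{enumerate}[(a)]
\item\label{itm:upper} $r_{2k+1}(\hat H_t)\leq 20t^{k+2}$, and
\item\label{itm:lower} $r_{2k+1}(\hat H_t;3)\geq T_{\lfloor k/600\rfloor}(t)$.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:DGHY} holds with $q(k)=3$ and $c=1/600$. Part~\ref{itm:upper} shows that Part~\ref{itm:lower} cannot hold with fewer colours, and we note in Section~\ref{sec:conc} that the height cannot exceed $2k+2$.

The lower bound in~\cite{DGHY} comes from a colouring of $(k+1)$-sets in which every $t$-set spans more than $\binom{2k+1}{k+1}$ colours. This is built from a random colouring by repeated use of a new stepping-up lemma, which doubles the uniformity and rests on an analysis of the patterns in the associated sequences. We bypass all of this, and so do not recover the stepping-up results of~\cite{DGHY}. Instead we describe three types of $(k+1)$-set such that
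\begin{itemize}
\item every set of $t$ vertices contains all three types, and
\item no set of $2k+1$ vertices has room for all three.
\end{itemize}
Colouring each edge by a type that it lacks then rules out a monochromatic $\hat H_t$. This last step is taken from earlier lower bounds for hedgehogs. Kostochka and R\"odl~\cite{KR} used the fact that four vertices have no room for both a red and a blue triangle, and Conlon, Fox, and R\"odl~\cite{CFR} gave each triple a colour missing from its pairs.

The types are defined from one auxiliary function. Call a map $f$ from the $m$-subsets of $[N]$ to $[n]$ a \emph{shift colouring} with $n$ colours if
\[
f(x_1,\dots,x_m)\neq f(x_2,\dots,x_{m+1})\qquad\text{whenever }x_1<\dots<x_{m+1}.
\]
These are the proper colourings of the shift graphs of Erd\H{o}s and Hajnal~\cite{EH}. The tower in Theorem~\ref{thm:main} comes entirely from the following well-known fact.

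\begin{lemma}\label{lem:shift}
For $m\geq1$ and $n\geq3$, the $m$-subsets of $[T_m(n)]$ have a shift colouring with $2n$ colours.
\end{lemma}

Fix a shift colouring $f$ of $m$-sets, and write $X<Y$ if $\max X<\min Y$. A set of vertices is \emph{monotone} if either $f(X)<f(Y)$ for all of its $m$-subsets $X<Y$, or $f(X)>f(Y)$ for all of them. Subsets of monotone sets are monotone. We say that an $s$-set $S$ has \emph{type $d$} if
\begin{enumerate}[(i)]
\item\label{itm:cover} $S$ is a union of $d$ monotone sets, and
\item\label{itm:small} every monotone subset of $S$ has at most $s/d+2dm$ elements.
\end{enumerate}
The two properties promised above are supplied by the next two lemmas.

\begin{lemma}\label{lem:find}
Let $d,m\geq1$ and $s>2dm$, and put $R=r_{2m}(s;3)$. If $f$ is a shift colouring of $m$-sets with $n$ colours, then every set of at least $dRn^{\binom sm}$ vertices contains an $s$-set of type $d$.
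\end{lemma}

\begin{lemma}\label{lem:room}
If $s\geq400m$ and $S_1,S_3,S_9$ are $s$-sets of types $1,3,9$ respectively, then $|S_1\cup S_3\cup S_9|>2s$.
\end{lemma}

Shift colourings were applied to Ramsey numbers of cliques by Duffus, Lefmann, and R\"odl~\cite{DLR}. More recently, Pudl\'ak and R\"odl~\cite{PR} and Pudl\'ak, R\"odl, and Wesley~\cite{PRW} coloured an edge using the values of a shift colouring on its segments, and the appendix of~\cite{PRW} colours edges by comparing such values. The principle behind Lemma~\ref{lem:find}, that having few values forces prescribed order patterns, also underlies the lemma on separated subsequences in~\cite{DGHY}. Our sets of type $d$ are modelled on layered permutations, and Lemma~\ref{lem:room} is a crude analogue of the fact that a permutation containing all layered permutations of length $s$ has superlinear length (see~\cite{AEPV}).

\subsection{Outline}
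Section~\ref{sec:shift} contains the proofs of the three lemmas, and Section~\ref{sec:hedgehogs} contains both parts of Theorem~\ref{thm:main}. The only result used without proof in these sections is Ramsey's theorem~\cite{Ramsey}, that $r_{2m}(s;3)$ is finite. We end with some remarks and a problem.

\section{Ramsey Theory of Shift Colourings}\label{sec:shift}

\subsection{Shift Colourings with Few Colours}
For completeness we include the standard antichain proof of Lemma~\ref{lem:shift} (see e.g.~\cite{HE}).

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
We induct on $m$, for all $n\geq3$ at once. If $m=1$, take $f(x)=x$. Let $m\geq2$. Since $T_m(n)=T_{m-1}(2^n)$, the $(m-1)$-subsets of $[T_m(n)]$ have a shift colouring $g$ with $2^{n+1}\leq\binom{2n}{n}$ colours, and we may rename these colours as distinct $n$-subsets of $[2n]$. No such set contains another, so for $x_1<\dots<x_m$ we can choose
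\[
f(x_1,\dots,x_m)\in g(x_1,\dots,x_{m-1})\setminus g(x_2,\dots,x_m).
\]
If $x_1<\dots<x_{m+1}$, then $g(x_2,\dots,x_m)$ contains $f(x_2,\dots,x_{m+1})$ but not $f(x_1,\dots,x_m)$. Hence these two values differ.
\end{proof}

\subsection{Three Types of Set}
To build a set of type $d$, we cut a monotone set into $d$ intervals and arrange them in reverse order. This is possible because $f$ takes so few values that a large set contains $d$ identical copies of some monotone set. For a set $B=\{b_1<\dots<b_s\}$ and $I\subseteq[s]$, write $B(I)=\{b_i:i\in I\}$.

\begin{proof}[Proof of Lemma~\ref{lem:find}]
We first show that any $R$ vertices contain a monotone $s$-set. Each $2m$-set splits uniquely into $m$-sets $X<Y$. Colour it according to whether $f(X)$ is less than, equal to, or greater than $f(Y)$. By the choice of $R$ there is a monochromatic set $\{x_1<\dots<x_s\}$. Its colour is not ``equal'', as otherwise
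\[
f(x_1,\dots,x_m)=f(x_{m+2},\dots,x_{2m+1})=f(x_2,\dots,x_{m+1}).
\]
So this set is monotone.

Now take $dn^{\binom sm}$ consecutive blocks of $R$ vertices from the given set, and choose a monotone $s$-set $B$ in each. There are at most $n^{\binom sm}$ possibilities for the map $I\mapsto f(B(I))$ on the $m$-subsets of $[s]$. Thus $d$ of the chosen sets, say $B_1<\dots<B_d$, give the same map $g$. As $B_1$ is monotone, we may assume that $g(I)<g(J)$ whenever $I<J$; the other case is the same with all comparisons of values reversed.

Partition $[s]$ into intervals $I_1>I_2>\dots>I_d$, each of size at most $\lceil s/d\rceil$, and set
\[
L_i=B_i(I_i),\qquad S=L_1\cup\dots\cup L_d.
\]
Then $|S|=s$ and $L_1<\dots<L_d$. Each $L_i$ is monotone, which gives~\ref{itm:cover}. For $m$-sets $X<Y$ in the same $L_i$ we have $f(X)<f(Y)$. On the other hand, if $X\subseteq L_i$ and $Y\subseteq L_j$ with $i<j$, then $X=B_i(I)$ and $Y=B_j(J)$ for some $I>J$, so
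\[
f(X)=g(I)>g(J)=f(Y).
\]
Consequently, a monotone subset of $S$ meets at most one $L_i$ in $2m$ or more elements. Its size is therefore at most $\lceil s/d\rceil+(d-1)(2m-1)\leq s/d+2dm$, which gives~\ref{itm:small}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:room}]
Let $a<b$ belong to $\{1,3,9\}$. By~\ref{itm:cover} for $S_a$, the set $S_a\cap S_b$ is a union of $a$ monotone subsets of $S_b$. By~\ref{itm:small} for $S_b$, it has at most $a(s/b+2bm)$ elements. The sizes of the three pairwise intersections thus sum to at most
\[
\Big(\frac s3+6m\Big)+\Big(\frac s9+18m\Big)+\Big(\frac s3+54m\Big)=\frac{7s}{9}+78m<s,
\]
and so $|S_1\cup S_3\cup S_9|>3s-s=2s$.
\end{proof}

\section{Hedgehogs}\label{sec:hedgehogs}

The lower bound now follows quickly.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{itm:lower}]
Let $h=\lfloor k/600\rfloor$. If $h\leq1$, the bound holds because $\hat H_t$ has at least $t$ vertices. Otherwise put
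\[
s=k+1,\qquad m=h+1,\qquad n=\lceil\log_2t\rceil,\qquad N=T_m(n).
\]
Then $N\geq T_h(t)$, and $s\geq400m$ since $m\leq3h/2$. By Lemma~\ref{lem:shift}, we can fix a shift colouring of the $m$-subsets of $[N]$ with $2n$ colours.

Let $e\subseteq[N]$ have size $2k+1$. Since $|e|<2s$, Lemma~\ref{lem:room} gives some $d\in\{1,3,9\}$ such that $e$ contains no $s$-set of type $d$. Colour $e$ with such a $d$.

Suppose that some copy of $\hat H_t$ has all its edges in colour $d$. The number $R=r_{2m}(s;3)$ depends only on $k$, so $t\geq9R(2n)^{\binom sm}$ when $t$ is large. By Lemma~\ref{lem:find}, the body contains an $s$-set of type $d$. This set lies in an edge of the hedgehog, and that edge cannot have colour $d$, a contradiction. Hence $r_{2k+1}(\hat H_t;3)>N\geq T_h(t)$.
\end{proof}

For the upper bound we keep the idea of~\cite{CFR,DGHY}: a $(k+1)$-set that is hard to extend in red and one that is hard to extend in blue should combine to give an edge of neither colour. Those papers reach the contradiction through an auxiliary colouring of the vertices. We reach it with a single random choice.

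\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{itm:upper}]
Let $M=t^{k+1}$ and $N=20tM$, and suppose that a red/blue colouring of the $(2k+1)$-subsets of $[N]$ has no monochromatic $\hat H_t$. Call a $(k+1)$-set $S$ \emph{red-blocked} if some set of at most $M$ vertices, disjoint from $S$, meets every red edge containing $S$. In that case fix one such set $Z_{\mathrm{red}}(S)$. Define \emph{blue-blocked} sets and $Z_{\mathrm{blue}}(S)$ in the same way.

Every $t$-set has a red-blocked subset. If not, we could take it as the body of a red $\hat H_t$ and add the edges one at a time: at most $M$ vertices are ever in use, so each $(k+1)$-subset of the body lies in a red edge containing no other used vertex. It follows that in any set $A$, fewer than $t$ vertices lie in no red-blocked subset of $A$. The same holds for blue.

Choose uniformly at random a vertex $v$ and two disjoint $4t$-sets $U,W\subseteq[N]\setminus\{v\}$. Let $S$ be the lexicographically first red-blocked set with $v\in S\subseteq U\cup\{v\}$, and let $S'$ be the first blue-blocked set with $v\in S'\subseteq W\cup\{v\}$, when these exist. Given the set $U\cup\{v\}$, the vertex $v$ is a uniformly random element of it, so $S$ fails to exist with probability less than $1/4$. Given $v$ and $U$, which determine $S$, the set $W$ is a uniformly random $4t$-subset of the remaining vertices. So the probability that $S$ exists and $W$ meets $Z_{\mathrm{red}}(S)$ is at most
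\[
\frac{4tM}{N-4t-1}\leq\frac14.
\]
The same two estimates hold for $S'$, with $U$ and $W$ exchanged. Hence there is an outcome in which $S$ and $S'$ both exist, $W$ misses $Z_{\mathrm{red}}(S)$, and $U$ misses $Z_{\mathrm{blue}}(S')$.

As $S\cap S'=\{v\}$, the set $e=S\cup S'$ has size $2k+1$. Since $S\subseteq e\subseteq S\cup W$, it contains $S$ and misses $Z_{\mathrm{red}}(S)$, so it is not red. By symmetry it is not blue, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The two halves of Theorem~\ref{thm:main} reflect a simple contrast. Two $(k+1)$-sets with a common vertex always fit in one edge, whereas three nearly disjoint ones never do. For hedgehogs with shorter spines, two types already suffice. Consider the $(k+2)$-uniform hedgehog of~\cite{CFR}, in which each $(k+1)$-subset of the body receives just one new vertex. With $s$ and $m$ as in the proof of Part~\ref{itm:lower}, two $s$-sets of types $1$ and $3$ together cover at least $2s-(s/3+6m)>k+2$ vertices. The same proof therefore shows that the $2$-colour Ramsey number of this hedgehog is at least $T_{\lfloor k/600\rfloor}(t)$ for large $t$. It is conjectured in~\cite{DGHY} that the true height is $k-O(1)$.

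Erd\H{o}s and Rado~\cite{ER} proved that for fixed $j,q\geq2$ there is a constant $C$ with $r_j(x;q)\leq T_j(Cx)$ for all $x\geq j$. Since $\hat H_t$ has at most $t^{k+1}$ vertices, this gives $r_{2k+1}(\hat H_t;q)\leq T_{2k+2}(t)$ for fixed $k$ and $q$ and all large $t$. The tower height is thus of order $k$ for every $q\geq3$. We have not tried to optimize the constant $600$, and it would be interesting to know the height more precisely.

\begin{problem}
Is there a constant $\ell$ such that $r_{2k+1}(\hat H_t;3)\geq T_{k-\ell}(t)$ for every $k\geq\ell$ and all sufficiently large $t$?
\end{problem}

\end{document}
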